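\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\journal{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{The Runge Phenomenon for General Linear Approximation Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a linear method can recover every analytic function from its samples at a geometric rate. No assumption is made on the form of the method, on its conditioning, or on the separation of the nodes. On a regular compact set in $\RR^d$, we prove that the density of the nodes must dominate a multiple of the equilibrium measure, and we give the sharp multiple in terms of the rate. On an interval this yields the exact best rate for every array of nodes. For equispaced or quasi-uniform nodes, every linear method that converges geometrically on one class of analytic functions diverges exponentially for some other analytic function, even in exact arithmetic. The same is true for quadrature and for reconstruction from Fourier coefficients. A nonlinear method on the interval avoids the obstruction.
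\end{abstract}

\end{frontmatter}

\section{Introduction}

Linear sampling methods approximate a function by a fixed linear combination of its values at prescribed nodes. Polynomial interpolation, least squares, splines, radial basis functions (RBF) and Fourier extension are all of this type. When the nodes can be chosen, Chebyshev interpolation converges geometrically for every function analytic on $[-1,1]$, and it needs no information about the singularities of that function. Often the nodes are dictated by a grid or an experiment. If they are equispaced, the polynomial interpolants of an analytic function may diverge exponentially, as Runge showed in 1901 \cite{Runge}.

Many methods have been designed to keep geometric convergence and remove this divergence; see the surveys in \cite{BoydOng,HT,PTK}. Regions of divergence were then found, one method at a time, for least squares \cite{BoydXu}, RBF interpolation \cite{Platte,PlatteDriscoll}, linear rational interpolation \cite{GK} and Fourier extension \cite{AHM}. The history for Fourier data is similar. The Gegenbauer method \cite{GS} removes the Gibbs phenomenon at a geometric rate, but it has a Runge phenomenon of its own \cite{Boyd}, and Gelb and Tanner \cite{GT} proposed robust reprojection bases to overcome it. One question lies behind all of this work: \emph{is there any linear method that converges geometrically for all analytic functions from such data?}

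The known general theorems concern conditioning, and they leave this question open. Platte, Trefethen and Kuijlaars \cite{PTK} proved that geometric convergence from equispaced samples forces exponentially large condition numbers. Their theorem was extended to Fourier data in \cite{AHS} and to other nodes on an interval in \cite{APS}. Ill-conditioning alone does not imply divergence. For instance, moving one Chebyshev node exponentially close to its neighbor makes interpolation exponentially ill-conditioned, yet does not affect its rate of convergence for analytic functions. In several variables, Huang \cite[Section 7.4]{Huang} recently obtained a continuous function for which polynomial-exact reconstructions diverge, and noted that an analytic example would need other estimates.

Necessary conditions on the distribution of nodes are known in two situations. For polynomial interpolation on $[-1,1]$, the theorem of Kalm\'ar and Walsh \cite{Kalmar,Walsh} states that convergence for all analytic functions is equivalent to the arcsine distribution of the nodes. For \emph{stable} sampling, there are the density conditions of Landau \cite{Landau} and their analogues for multivariate polynomials \cite{BOC}. Neither theory covers an arbitrary, possibly unstable, linear method.

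This article gives two main results. The first is a density theorem for all linear methods on a regular compact set $K\subset\RR^d$. Suppose that a method uses $O(n^d)$ nodes and does not diverge exponentially for any analytic function. Suppose also that, on one class of analytic functions, it matches the geometric rate of polynomial approximation of degree $\gamma n$. Then every open set $U$ contains asymptotically at least $(\gamma n)^d\mu_K(U)/d!$ nodes, where $\mu_K$ is the equilibrium measure. The constant is sharp. On an interval the condition is also sufficient, so we obtain the best possible rate for every array of nodes.

The second result is a negative answer to the question above. It holds for equispaced nodes, for scattered nodes of bounded density in any dimension, for quadrature, and for Fourier coefficients. For equispaced nodes the divergence already occurs for a function with one simple pole, and we determine, up to a constant factor, the size of the ellipse outside which such a pole can be found. Linearity is essential: we give a nonlinear method on the interval that converges geometrically for all analytic functions from any nodes.

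Section 2 describes the methods and fixes the notation. Section 3 develops the two tools of the analysis, a convexity estimate and a determinant built on Fekete points. The theorems are proved in Section 4. Section 5 evaluates the best rate for several families of nodes, and Section 6 concludes.

\section{Linear Approximation Methods}

Let $K\subset\RR^d$ be compact, and let $\|\cdot\|$ be the supremum norm on $K$. We write $\PP_m$ for the polynomials of total degree at most $m$. The extremal function of $K$ is
\[
V_K(z)=\sup\Big\{\frac1m\log|p(z)|:\ m\ge1,\ p\in\PP_m,\ \|p\|\le1\Big\},\qquad z\in\CC^d .
\]
We assume throughout that $K$ is \emph{regular}, that is, $V_K$ is continuous. Convex bodies and closures of bounded Lipschitz domains are regular \cite{Klimek}. The bounded open sets
\[
D_\rho=\{z\in\CC^d:\ V_K(z)<\log\rho\},\qquad \rho>1,
\]
form a basis of neighborhoods of $K$. Let $H_\rho$ be the Banach space of bounded holomorphic functions on $D_\rho$, with supremum norm $\|\cdot\|_\rho$. A function is \emph{analytic on $K$} if it belongs to some $H_\rho$. The equilibrium measure $\mu_K$ is the Monge--Amp\`ere measure $(dd^cV_K)^d$, normalized to have mass one. For $K=[-1,1]$ and $\rho=e^s$, the set $D_\rho$ is the open Bernstein ellipse with semiaxes $\cosh s$ and $\sinh s$, and $d\mu_K=dx/(\pi\sqrt{1-x^2})$.

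An \emph{array of nodes} $X$ is a sequence of sets $X_n=\{x_{n1},\dots,x_{nN_n}\}\subset K$ with
\begin{equation}\label{eq:count}
N_n\le C_0n^d .
\end{equation}
Thus $n$ plays the role of the number of nodes per direction. A \emph{linear method} on $X$ is a sequence of operators
\begin{equation}\label{eq:method}
\cL_nf=\sum_{j=1}^{N_n}f(x_{nj})\,\varphi_{nj},
\end{equation}
where the $\varphi_{nj}$ are arbitrary bounded complex functions on $K$. Its error is $E_nf=f-\cL_nf$, and we put
\[
e_n(\rho)=\sup\{\|E_nf\|:\ f\in H_\rho,\ \|f\|_\rho\le1\},\qquad
\lambda(f)=\limsup_{n\to\infty}\|E_nf\|^{1/n}.
\]
We use the following terms.
\begin{itemize}
\item The method \emph{converges geometrically} for $f$ if $\lambda(f)<1$. It \emph{diverges exponentially} for $f$ if $\lambda(f)>1$.
\item It is \emph{Runge-free} if $\lambda(f)\le1$ for every $f$ analytic on $K$.
\item It has \emph{rate $\gamma>0$ on $D_R$} if $\lambda(f)\le R^{-\gamma}$ for every $f\in H_R$.
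\end{itemize}
Every method that converges for all analytic functions is Runge-free. The same notation and terms apply to any sequence of bounded linear maps $E_n$ from $C(K)$ into a Banach space.

Finally, we define the \emph{density} of an array by
\begin{equation}\label{eq:density}
\gamma(X)=\inf_U\Big(\liminf_{n\to\infty}\frac{d!\;\#(X_n\cap U)}{n^d\,\mu_K(U)}\Big)^{1/d},
\end{equation}
where $U$ runs over the open subsets of $\RR^d$ with $\mu_K(U)>0$. Constants denoted by $C$ never depend on $n$.

\section{Polynomial Approximation and Fekete Determinants}

We first list the classical facts that we need. We then show that a rate on one domain passes to all smaller domains, and use this to compare the nodes of a method with Fekete points.

\subsection{Standard Results}

The following statements can be found in the survey \cite{BBCL}. The Bernstein--Walsh inequality is
\begin{equation}\label{eq:BW}
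\|p\|_\rho\le\rho^m\|p\|,\qquad p\in\PP_m .
\end{equation}
Let $d_m(f)=\min_{p\in\PP_m}\|f-p\|$. Siciak's theorem \cite{Siciak} gives $\limsup_m d_m(f)^{1/m}\le1/\rho$ for $f\in H_\rho$. By the uniform boundedness principle, applied to the quotient maps $H_\rho\to C(K)/\PP_m$,
\begin{equation}\label{eq:Siciak}
d_m(f)\le C(\tau,\rho)\,\tau^{-m}\|f\|_\rho,\qquad 1<\tau<\rho .
\end{equation}

Let $M=\dim\PP_m$, so that $M\sim m^d/d!$. Fekete points $y_1,\dots,y_M\in K$ of degree $m$ maximize the modulus of the Vandermonde determinant. Their Lagrange polynomials $\ell_k\in\PP_m$ satisfy
\begin{equation}\label{eq:Lagrange}
\ell_k(y_i)=\delta_{ik},\qquad \|\ell_k\|=1 .
\end{equation}
The theorem of Berman, Boucksom and Witt Nystr\"om \cite{BBWN}, which is classical for $d=1$, states that
\begin{equation}\label{eq:BBWN}
\lim_{m\to\infty}\frac1M\sum_{i=1}^M\psi(y_i)=\int\psi\,d\mu_K,\qquad\forall\,\psi\in C(K).
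\end{equation}

\subsection{Errors on Nested Domains}

In this subsection the $E_n$ are arbitrary bounded linear maps from $C(K)$ into a Banach space.

\begin{lemma}\label{lem:Baire}
If $\lambda(f)<1$ for every $f\in H_R$, then $(E_n)$ has some rate $\gamma>0$ on $D_R$.
\end{lemma}

\begin{proof}
The closed sets $\{f\in H_R:\|E_nf\|\le ke^{-n/k}\text{ for all }n\}$, $k\ge1$, cover $H_R$. By Baire's theorem one of them contains a closed ball of some radius $\delta>0$. Hence $e_n(R)\le2k\delta^{-1}e^{-n/k}$.
\end{proof}

The next estimate is a form of Hadamard's three circles argument.

\begin{lemma}\label{lem:convex}
Let $(E_n)$ have rate $\gamma$ on $D_R$, and let $1<r<\rho<R$. If $\lambda(f)\le1$ for every $f\in H_r$, then
\begin{equation}\label{eq:convex}
\limsup_{n\to\infty}e_n(\rho)^{1/n}\le(r/\rho)^{\gamma}.
\end{equation}
In particular, if $(E_n)$ is Runge-free, then
\begin{equation}\label{eq:allrho}
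\limsup_{n\to\infty}e_n(\rho)^{1/n}\le\rho^{-\gamma},\qquad\forall\,\rho\in(1,R).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $\tau\in(r,\rho)$. The uniform boundedness principle gives
\[
e_n(r)\le Ce^{\varepsilon n},\qquad e_n(R)\le Ce^{\varepsilon n}R^{-\gamma n}.
\]
Let $\|f\|_\rho\le1$. Let $p_k\in\PP_k$ be best approximations of $f$ on $K$, and put $q_0=p_0$ and $q_k=p_k-p_{k-1}$. By \eqref{eq:Siciak}, $f=\sum_kq_k$ in $C(K)$ and $\|q_k\|\le C\tau^{-k}$. Then \eqref{eq:BW} yields
\begin{equation}\label{eq:qk}
\|E_nq_k\|\le Ce^{\varepsilon n}(r/\tau)^k,\qquad
\|E_nq_k\|\le Ce^{\varepsilon n}R^{-\gamma n}(R/\tau)^k .
\end{equation}
We sum the first bound over $k>\gamma n$ and the second over $k\le\gamma n$. The result is
\[
e_n(\rho)\le Ce^{\varepsilon n}\big((r/\tau)^{\gamma n}+\tau^{-\gamma n}\big).
\]
Letting $\varepsilon\to0$ and $\tau\to\rho$ proves \eqref{eq:convex}. In the Runge-free case we may also let $r\to1$.
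\end{proof}

\subsection{The Fekete Determinant of a Linear Method}

Let $(\cL_n)$ be a Runge-free linear method with rate $\gamma$ on $D_R$. Fix $\theta\in(0,\gamma)$, put $m=\lfloor\theta n\rfloor$, and take Fekete points $y_1,\dots,y_M$ of degree $m$. Fix also a real polynomial $\psi$ with $\psi(K)\subset I=[0,b]$, and write
\[
s_j=\psi(x_{nj}),\qquad t_i=\psi(y_i).
\]
For $z\in\CC\setminus I$ we define the functions $h_{ik}$ on $K$ and the determinant $F_n$ by
\begin{equation}\label{eq:det}
h_{ik}=\frac{z-t_i}{z-\psi}\,\ell_k,\qquad
F_n(z)=\det\big[(\cL_nh_{ik})(y_i)\big]_{i,k=1}^M .
\end{equation}

\begin{lemma}\label{lem:det}
The determinant $F_n$ has the following properties.
\begin{enumerate}
\item There is a polynomial $P_n$ of degree at most $N_n-M$, equal to zero if $N_n<M$, such that
\begin{equation}\label{eq:rational}
F_n(z)=P_n(z)\,\frac{\prod_{i=1}^M(z-t_i)}{\prod_{j=1}^{N_n}(z-s_j)} .
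\end{equation}
\item For every $\eta>0$, we have $F_n\to1$ uniformly on $\{z\in\CC:\dist(z,I)\ge\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:method},
\[
(\cL_nh_{ik})(y_i)=(z-t_i)\sum_{j=1}^{N_n}\varphi_{nj}(y_i)\,\frac1{z-s_j}\,\ell_k(x_{nj}).
\]
The Cauchy--Binet formula gives
\[
F_n(z)=\prod_{i=1}^M(z-t_i)\sum_{S}c_S\prod_{j\in S}\frac1{z-s_j},
\]
where $S$ runs over the subsets of $\{1,\dots,N_n\}$ with $M$ elements and the $c_S$ do not depend on $z$. This proves the first property.

For the second, choose $\rho\in(1,R)$ so close to $1$ that $\dist(\psi(w),I)\le\eta/2$ for all $w\in D_\rho$. This choice does not depend on $n$. If $\dist(z,I)\ge\eta$, then on $D_\rho$
\[
|z-\psi|\ge\frac\eta2,\qquad
\Big|\frac{z-t_i}{z-\psi}\Big|\le1+\frac{|\psi-t_i|}{|z-\psi|}\le2+\frac{2b}{\eta}.
\]
By \eqref{eq:BW} and \eqref{eq:Lagrange}, we have $\|h_{ik}\|_\rho\le(2+2b/\eta)\rho^m$ and $h_{ik}(y_i)=\delta_{ik}$. Therefore
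\[
|(\cL_nh_{ik})(y_i)-\delta_{ik}|\le\varepsilon_n:=(2+2b/\eta)\,\rho^{\theta n}e_n(\rho).
\]
Every eigenvalue of the matrix in \eqref{eq:det} is then within $M\varepsilon_n$ of $1$, so
\[
|F_n(z)-1|\le(1+M\varepsilon_n)^M-1 .
\]
Since $\theta<\gamma$, \eqref{eq:allrho} shows that $\varepsilon_n$ decays geometrically. As $M=O(n^d)$, the right-hand side tends to zero.
\end{proof}

\begin{lemma}\label{lem:trace}
For every real polynomial $\psi$ that is nonnegative on $K$,
\begin{equation}\label{eq:trace}
\liminf_{n\to\infty}\frac1{n^d}\sum_{j=1}^{N_n}\psi(x_{nj})\ge\frac{\gamma^d}{d!}\int\psi\,d\mu_K .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$. For large $n$ we have $|F_n(z)-1|<1/2$ whenever $\dist(z,I)\ge\eta$. Letting $z\to\infty$ in \eqref{eq:rational}, we see that $N_n\ge M$ and that $P_n$ has degree exactly $N_n-M$. By Lemma \ref{lem:det}, its leading coefficient $\kappa_n$ tends to $1$. Its zeros $\zeta_l$ lie within distance $\eta$ of $I$, so $\operatorname{Re}\zeta_l\ge-\eta$.

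The expansion of \eqref{eq:rational} at infinity is
\[
F_n(z)=\kappa_n\Big(1+\frac{\sigma_n}{z}+O(z^{-2})\Big),\qquad
\sigma_n=\sum_js_j-\sum_it_i-\sum_l\zeta_l .
\]
Hence, by Lemma \ref{lem:det} again,
\[
\kappa_n\sigma_n=\frac1{2\pi\mathrm i}\oint_{|z|=b+\eta}\big(F_n(z)-1\big)\,dz\longrightarrow0 .
\]
Thus $\sigma_n\to0$, and taking real parts gives
\[
\sum_{j=1}^{N_n}\psi(x_{nj})\ge\sum_{i=1}^M\psi(y_i)-\eta N_n-o(1).
\]
By \eqref{eq:count} and \eqref{eq:BBWN}, the left-hand side of \eqref{eq:trace} is at least $(\theta^d/d!)\int\psi\,d\mu_K-C_0\eta$. It remains to let $\eta\to0$ and $\theta\to\gamma$.
\end{proof}

\begin{remark}
Comparing a sampling set with an interpolating set through a finite matrix is a known idea in the theory of stable sampling \cite{RS}, and Fekete points were used for such comparisons in \cite{LOC}. Those arguments need bounds on the reconstruction. Here the coefficients $c_S$ may be arbitrarily large, because only the poles and zeros of $F_n$ enter.
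\end{remark}

\section{Convergence and Divergence Analysis}

We begin with arbitrary nodes, and then turn to equispaced and scattered nodes. Quadrature and Fourier data come next. The last subsection treats a nonlinear method.

\subsection{The best rate for arbitrary nodes}

\begin{theorem}\label{thm:density}
Let $K\subset\RR^d$ be a regular compact set, and let $X$ be an array of nodes in $K$.
\begin{itemize}
\item If a Runge-free linear method on $X$ has rate $\gamma$ on some $D_R$, then $\gamma\le\gamma(X)$. That is, for every open set $U$,
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\frac{\#(X_n\cap U)}{n^d}\ge\frac{\gamma^d}{d!}\,\mu_K(U).
\end{equation}
\item Suppose that $\gamma(X)=0$. If a linear method on $X$ converges geometrically for every $f$ in some $H_R$, then it diverges exponentially for some function analytic on $K$.
\item For every $\gamma>0$ there is an array with $\gamma(X)=\gamma$ that carries a Runge-free linear method with rate $\gamma$ on every $D_R$.
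\end{itemize}
\end{theorem}

\begin{proof}
Let $\phi\in C(K)$ satisfy $0\le\phi\le1$ and vanish outside $U$. Given $\varepsilon>0$, choose a real polynomial $\psi$ with $\phi\le\psi\le\phi+\varepsilon$ on $K$. Then
\[
\#(X_n\cap U)\ge\sum_j\psi(x_{nj})-\varepsilon N_n .
\]
By Lemma \ref{lem:trace}, the left-hand side of \eqref{eq:main} is at least $(\gamma^d/d!)\int\phi\,d\mu_K-C_0\varepsilon$. We let $\varepsilon\to0$ and take the supremum over $\phi$ to obtain \eqref{eq:main}. The second assertion follows from the first and Lemma \ref{lem:Baire}.

For the third, interpolate at Fekete points of degree $m=\lfloor\gamma n\rfloor$. By \eqref{eq:Lagrange} the error is at most $(1+M)d_m(f)$, so \eqref{eq:Siciak} gives rate $\gamma$ on every $D_R$. In particular the method is Runge-free, and $\gamma(X)\ge\gamma$. Taking $U=\RR^d$ in \eqref{eq:density} gives $\gamma(X)\le\gamma$.
\end{proof}

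On an interval the bound is attained for \emph{every} array. The method that attains it is interpolation on a subset of the nodes, as in the mock-Chebyshev scheme of \cite{BoydXu}.

\begin{theorem}\label{thm:interval}
Let $X$ be an array of nodes in $K=[-1,1]$.
\begin{itemize}
\item A linear method on $X$ that converges geometrically for every analytic function exists if and only if $\gamma(X)>0$.
\item In that case, for every $R>1$, the largest rate on $D_R$ of a Runge-free linear method on $X$ is exactly $\gamma(X)$. A single method attains it for all $R$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:density}, it suffices to construct the method when $\gamma=\gamma(X)>0$. For $k\ge2$, the points $\cos(l\pi/k)$ divide $[-1,1]$ into $k$ open intervals of $\mu_K$-measure $1/k$. By \eqref{eq:density}, there is an increasing sequence $n_k\ge k^2$ such that, for $n\ge n_k$, each of these intervals contains at least $(1-1/k)\gamma n/k$ points of $X_n$. For $n_k\le n<n_{k+1}$, select $\lfloor(1-1/k)\gamma n/k\rfloor$ nodes from each interval.

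The number $m_n$ of selected nodes satisfies $m_n/n\to\gamma$, and their normalized counting measures converge weakly to $\mu_K$. Let $\cL_n$ be polynomial interpolation at these nodes, and put $\cL_n=0$ for the finitely many $n$ for which none has been selected. The sufficiency part of the Kalm\'ar--Walsh theorem \cite[Chapter VII]{Walsh} states that, for nodes with this limit distribution,
\[
\limsup_{n\to\infty}\|f-\cL_nf\|^{1/m_n}\le1/R,\qquad\forall\,f\in H_R,\ R>1 .
\]
So the method has rate $\gamma$ on every $D_R$.
\end{proof}

\begin{remark}
If $N_n=n+1$, then $\gamma(X)\le1$, with equality exactly when the nodes have the arcsine distribution. The condition of Kalm\'ar and Walsh is therefore necessary for any Runge-free linear method to match the rate of Chebyshev interpolation on even one ellipse.
\end{remark}

\subsection{Divergence for equispaced and scattered nodes}

Let $|U|$ denote Lebesgue measure. Condition \eqref{eq:bounded} below holds for uniform grids, and more generally for nodes with mutual distances at least $c/n$.

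\begin{theorem}\label{thm:scattered}
Let the regular compact set $K\subset\RR^d$ be the closure of its interior. Assume that
\begin{equation}\label{eq:bounded}
\limsup_{n\to\infty}n^{-d}\,\#(X_n\cap U)\le C_1|U|
\end{equation}
for every open ball $U\subset K$. Then $\gamma(X)=0$. Consequently, every linear method on $X$ that converges geometrically for all functions in some $H_R$ diverges exponentially for some function analytic on $K$.
\end{theorem}

\begin{proof}
After a translation and a dilation, $K$ lies in the closed unit ball $B\subset\RR^d$ and contains a point $x^*$ with $|x^*|=1$. We have $0\le V_B\le V_K$. The plurisubharmonic function $\max\{V_B+\varepsilon,V_K\}$ equals $V_B+\varepsilon$ on the neighborhood $\{V_K<\varepsilon\}$ of $K$, so its normalized Monge--Amp\`ere measure dominates $\mu_B|_K$. It tends uniformly to $V_K$ as $\varepsilon\to0$. Since Monge--Amp\`ere measures converge weakly under uniform convergence \cite{Klimek}, we obtain $\mu_K\ge\mu_B|_K$.

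The measure $\mu_B$ has density $c_d(1-|x|^2)^{-1/2}$ with $c_d>0$ \cite{BT}. Take open balls $U_k\subset K$ that shrink to $x^*$. Then $\mu_K(U_k)/|U_k|\to\infty$, and \eqref{eq:bounded} gives $\gamma(X)=0$. The last assertion follows from Theorem \ref{thm:density}.
\end{proof}

For equispaced nodes on an interval there is a direct argument, which also locates a singularity that causes divergence.

\begin{theorem}\label{thm:equi}
Let $K=[-1,1]$ and $X_n=\{1-2j/n:0\le j\le n\}$. Let a linear method on $X$ have rate $\gamma$ on $D_R$, and let
\begin{equation}\label{eq:r}
0<\log r<\min\Big\{\frac{\gamma}{2\pi},\ \frac12\log R,\ \frac12\Big\}.
\end{equation}
Then there is a point $z\notin\overline{D_r}$ such that the method diverges exponentially for $f_z(x)=1/(z-x)$.
\end{theorem}

\begin{proof}
Suppose that $\lambda(f_z)\le1$ for all $z\notin\overline{D_r}$. Choose $r<r_1<r_2$ such that $r_2$ still satisfies \eqref{eq:r}. We first show that $\lambda(f)\le1$ for all $f\in H_{r_2}$.

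The functions $u_n(z)=n^{-1}\log\|E_nf_z\|$ are subharmonic in $\CC\setminus K$. For fixed $x\in K$, the product
\[
(E_nf_z)(x)\,(z-x)\prod_j(z-x_{nj})
\]
is a polynomial in $z$. On $|z|=2R$ we have $\|f_z\|_R\le1$, and $e_n(R)\le C$ by uniform boundedness. The maximum principle therefore gives
\[
\|E_nf_z\|\le C\Big(\frac{2R+1}{\dist(z,K)}\Big)^{n+2},\qquad |z|\le2R,\ z\notin K .
\]
Thus the $u_n$ are locally uniformly bounded above in $\{|z|<2R\}\setminus\overline{D_r}$, and $\limsup_nu_n\le0$ at each point of this set. Hartogs' lemma \cite{Klimek} yields $\limsup_n\max_{\partial D_{r_1}}u_n\le0$. For $f\in H_{r_2}$, Cauchy's formula gives
\[
E_nf=\frac1{2\pi\mathrm i}\oint_{\partial D_{r_1}}f(z)\,E_nf_z\,dz,
\]
and so $\lambda(f)\le1$.

Put $\delta=\log r_2$, $s=2\delta<1$ and $\rho=e^s<R$. By Lemma \ref{lem:convex},
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}e_n(\rho)^{1/n}\le e^{-\gamma\delta}.
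\end{equation}
Now consider the entire function
\[
g_n(w)=\exp\Big(-\frac{\pi n}2(1-w)\Big)\sin\Big(\frac{\pi n}2(1-w)\Big).
\]
It vanishes on $X_n$, and $g_n(1-1/n)=e^{-\pi/2}$. Hence $\|E_ng_n\|\ge e^{-\pi/2}$. For $x+\mathrm iy\in D_\rho$ we have $x+|y|\le\sqrt{\cosh2s}\le1+s^2$, because $s<1$. It follows that
\[
|g_n(x+\mathrm iy)|\le\exp\Big(\frac{\pi n}2(x+|y|-1)\Big)\le e^{2\pi\delta^2n}.
\]
So $e_n(\rho)\ge e^{-\pi/2}e^{-2\pi\delta^2n}$. Together with \eqref{eq:upper} this gives $\gamma\le2\pi\delta$, contrary to the choice of $r_2$.
\end{proof}

\begin{remark}\label{rem:LS}
Known bounds for least squares show that Theorem \ref{thm:equi} has the right order. By the inequality of Coppersmith and Rivlin \cite{CR}, least-squares fitting of degree $m\le n$ at equispaced nodes has error at most $C\sqrt n\,e^{c_0m^2/n}d_m(f)$, with an absolute constant $c_0$; see \cite[Section 2]{APS}. Let $\gamma\le1/2$ and $m=\lfloor2\gamma n\rfloor$. The method then has rate $\gamma$ on $D_R$ if $\log R\ge4c_0\gamma$, and it converges on $H_r$ if $\log r>2c_0\gamma$. So the term $\gamma/(2\pi)$ in \eqref{eq:r} is optimal up to a constant factor for small $\gamma$.

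If instead $m=o(n)$ and $m/\log n\to\infty$, the error is at most $\rho^{-m(1+o(1))}$ for every $\rho>1$ and $f\in H_\rho$. Thus every subgeometric rate is attained by a Runge-free linear method, and the obstruction begins exactly at geometric convergence.
\end{remark}

\subsection{Quadrature and Fourier data}

Let $\nu$ be a finite positive measure on $K$ with the Bernstein--Markov property: $\|p\|\le\beta_m\|p\|_{L^2(\nu)}$ for $p\in\PP_m$, where $\beta_m^{1/m}\to1$. Lebesgue measure on a convex body is an example. We consider rules $Q_nf=\sum_jw_{nj}f(x_{nj})$ with arbitrary complex weights, and apply the terms of Section 2 to $E_nf=\int f\,d\nu-Q_nf$.

\begin{theorem}\label{thm:quad}
If the rules $(Q_n)$ are Runge-free and have rate $\gamma$ on some $D_R$, then $\gamma\le2\gamma(X)$. In particular, under the assumptions of Theorem \ref{thm:scattered}, no choice of weights gives geometric convergence for all analytic integrands.
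\end{theorem}

\begin{proof}
Let $m=\lfloor\gamma n/2\rfloor$, and let $p_1,\dots,p_M$ be a real orthonormal basis of $\PP_m$ in $L^2(\nu)$. Let $S_m$ be the orthogonal projection onto $\PP_m$, and define the linear method
\[
\cL_nf=\sum_{k=1}^MQ_n(fp_k)\,p_k .
\]
Let $1<\rho<R$ and $f\in H_\rho$. We have $\|p_k\|\le\beta_m$ and $\|fp_k\|_\rho\le\beta_m\rho^m\|f\|_\rho$. With $e_n(\rho)$ referring to the quadrature error, it follows that
\[
\|\cL_nf-S_mf\|\le M\beta_m^2\rho^me_n(\rho)\|f\|_\rho,\qquad
\|f-S_mf\|\le\big(1+\beta_m\nu(K)^{1/2}\big)d_m(f).
\]
By \eqref{eq:allrho} and \eqref{eq:Siciak}, $(\cL_n)$ has rate $\gamma/2$ on every such $D_\rho$. In particular it is Runge-free, and Theorem \ref{thm:density} gives $\gamma/2\le\gamma(X)$. The last assertion follows from Lemma \ref{lem:Baire}.
\end{proof}

\begin{remark}
Gauss quadrature on $[-1,1]$ has $\gamma=2$ and $\gamma(X)=1$, so the factor $2$ cannot be lowered. For the Newton--Cotes weights, divergence for an analytic integrand is a theorem of P\'olya \cite{Polya}.
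\end{remark}

We turn to Fourier data. Let $K=[-1,1]$, $T\ge1$ and $\omega=\pi/T$. We call a $2T$-periodic function \emph{piecewise analytic} if its restrictions to $[-1,1]$ and, when $T>1$, to $(1,2T-1)$ extend holomorphically to neighborhoods of the closed intervals. At $\pm1$ we always use the limits from inside $K$. A linear reconstruction on $K$ has the form
\begin{equation}\label{eq:Fourier}
\cL_nf=\sum_{|k|\le n}\hat f_k\,\varphi_{nk},\qquad
\hat f_k=\frac1{2T}\int_{-T}^Tf(x)e^{-\mathrm i\omega kx}\,dx,
\end{equation}
with arbitrary bounded functions $\varphi_{nk}$ on $K$. Any interval between two known jumps can be brought to this position by an affine change of variable.

\begin{theorem}\label{thm:Fourier}
No method of the form \eqref{eq:Fourier} converges geometrically, uniformly on $K$, for all piecewise analytic functions. More precisely, suppose that it does so for every $f\in H_R$, extended by zero to the rest of the period. Then it diverges exponentially for some piecewise analytic function.
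\end{theorem}

\begin{proof}
Suppose that there is no such function. For $f\in C(K)$ let $\tilde f$ be the extension by zero, and put $E_nf=f-\cL_n\tilde f$. This sequence is Runge-free. By Lemmas \ref{lem:Baire} and \ref{lem:convex}, it satisfies \eqref{eq:allrho} for some $\gamma>0$.

Next, apply the uniform boundedness principle to $e^{-\varepsilon n}\cL_n$ on the space of bounded $2T$-periodic holomorphic functions in the strip $|\operatorname{Im}z|<\varepsilon$. Testing with $e^{\mathrm i\omega kx}$ gives $\|\varphi_{nk}\|\le C_\varepsilon e^{\varepsilon(1+\omega)n}$ for $|k|\le n$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:subexp}
\limsup_{n\to\infty}\ \max_{|k|\le n}\|\varphi_{nk}\|^{1/n}\le1 .
\end{equation}

Fix $a\in(0,1)$, and let
\[
g_n(z)=\exp\big(2\mathrm i\omega n(z-a)-n(z-a)^2\big).
\]
For $|k|\le n$, we evaluate the Gaussian integral over $\RR$ and estimate the two tails. This gives
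\[
\Big|\int_{-1}^1g_n(x)e^{-\mathrm i\omega kx}\,dx\Big|
\le\sqrt\pi\,\big(e^{-n\omega^2/4}+e^{-n(1-a)^2}\big).
\]
By \eqref{eq:subexp}, $\|\cL_n\tilde g_n\|\to0$. As $g_n(a)=1$, we obtain
\begin{equation}\label{eq:packet}
\liminf_{n\to\infty}e_n(\rho)\,\|g_n\|_\rho\ge1 .
\end{equation}

For $\rho=e^s$ we have $\|g_n\|_\rho=e^{n\Phi(s)}$, where $\Phi(s)\ge0$ is the maximum of
\[
-2\omega y+y^2-(x-a)^2,\qquad x=\cosh s\cos t,\quad y=\sinh s\sin t,
\]
over $t\in\RR$. At a maximizer, $(x-a)^2\le2\omega|y|+y^2=O(s)$. Hence $\cos t\to a$ as $s\to0$, and
\[
\Phi(s)\le s\big(2\omega\sqrt{1-a^2}+o(1)\big).
\]
On the other hand, \eqref{eq:allrho} and \eqref{eq:packet} give $\gamma s\le\Phi(s)$ for $0<s<\log R$. Therefore $\gamma\le2\omega\sqrt{1-a^2}$. Letting $a\to1$ contradicts $\gamma>0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:Fourier} covers every reprojection of the kind studied in \cite{GT,GS} whose basis and parameters depend only on $n$ and the jump locations. The divergence found in \cite{Boyd} for Gegenbauer polynomials thus cannot be removed by a change of basis while geometric convergence is kept. The theorem does not cover parameters that are chosen from the data, or schemes that aim only at a fixed tolerance.
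\end{remark}

\subsection{Geometric convergence of a nonlinear method}

Let $K=[-1,1]$, and let $X_n$ consist of any $n+1$ distinct nodes. Let $\chi_\rho$ map $D_\rho$ conformally onto the unit disk, with $\chi_\rho(0)=0$ and $\chi_\rho'(0)>0$. Put
\[
b_\rho(z,t)=\frac{\chi_\rho(z)-\chi_\rho(t)}{1-\overline{\chi_\rho(t)}\chi_\rho(z)},\qquad
B_{n,\rho}(z)=\prod_jb_\rho(z,x_{nj}).
\]
The functions $\pm B_{n,\rho}$ lie in the unit ball of $H_\rho$ and have the same data. So every method, linear or not, has worst-case error at least $\|B_{n,\rho}\|$ on that ball. This use of Blaschke products is standard in optimal recovery; see \cite{FM}.

Given the data of $f$, let $\rho_n$ be the largest number in $\{1+k/n:1\le k\le n^2\}$ for which the data have an interpolant of norm at most $n$ in $H_{\rho_n}$. Let $\mathcal N_nf$ be such an interpolant, and put $\mathcal N_nf=0$ if there is none. Each test in this definition is a Nevanlinna--Pick problem.

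\begin{theorem}\label{thm:nonlinear}
For every $\rho>1$ there is $q=q(\rho)<1$ such that, for every $f\in H_\rho$,
\[
\|f-\mathcal N_nf\|\le e^{o(n)}\|B_{n,\rho}\|\le e^{o(n)}q^n .
\]
In particular, $(\mathcal N_n)$ converges geometrically for every function analytic on $[-1,1]$.
\end{theorem}

\begin{proof}
The second inequality holds with $q=\max_{K\times K}|b_\rho|<1$. For the first, let $1<\tau<\rho$. For large $n$ we have $\|f\|_\rho\le n$, and one of the numbers $1+k/n$ lies in $[\tau,\rho]$. Hence $\rho_n\ge\tau$. The function $f-\mathcal N_nf$ is then bounded by $2n$ on $D_\tau$ and vanishes on $X_n$. By the Schwarz lemma,
\[
\|f-\mathcal N_nf\|\le2n\,\|B_{n,\tau}\| .
\]
As $\tau\to\rho$, Carath\'eodory's kernel theorem gives $\chi_\tau\to\chi_\rho$ uniformly near $K$. The first divided differences therefore converge uniformly on $K\times K$, and that of $\chi_\rho$ has no zero. Given $\varepsilon>0$, we may thus choose $\tau$ so that $|b_\tau|\le e^\varepsilon|b_\rho|$ on $K\times K$. Then $\|B_{n,\tau}\|\le e^{\varepsilon(n+1)}\|B_{n,\rho}\|$, which completes the proof.
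\end{proof}

\section{Examples}

The density can often be evaluated in closed form. Let $K=[-1,1]$, and suppose that $n^{-1}\sum_j\delta_{x_{nj}}$ converges weakly to $w(x)\,dx$. Then
\begin{equation}\label{eq:formula}
\gamma(X)=\operatorname*{ess\,inf}_{-1<x<1}\ \pi\sqrt{1-x^2}\,w(x).
\end{equation}
Indeed, $\liminf_nn^{-1}\#(X_n\cap U)\ge\int_Uw$ for every open set $U$, with equality for intervals, and we may shrink an interval to a Lebesgue point of $w$. By Theorem \ref{thm:interval}, the number \eqref{eq:formula} is the best rate of a Runge-free linear method whenever it is positive.

\begin{example}[Ultraspherical densities]
Let $w$ be the probability density proportional to $(1-x^2)^\alpha$, as in \cite{APS}. Then
\[
\gamma(X)=
\begin{cases}
0, & \alpha>-1/2,\\[1mm]
\sqrt\pi\,\Gamma(\alpha+3/2)/\Gamma(\alpha+1), & -1<\alpha\le-1/2 .
\end{cases}
\]
In this family, any clustering weaker than that of Chebyshev nodes rules out a Runge-free geometric method. Stronger clustering lowers the rate, because it thins out the nodes near $x=0$.
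\end{example}

\begin{example}[Composite Chebyshev grids]
Divide $[-1,1]$ into $k$ equal panels, and place $\lfloor n/k\rfloor$ Chebyshev nodes in each. On a panel $[a,b]$,
\[
\pi^2(1-x^2)w(x)^2=\frac{1-x^2}{k^2(x-a)(b-x)} .
\]
Since $uv/(u+v)$ increases with $u$ and $v$, we have $(x-a)(b-x)\le(1-x^2)/k$. The ratio of the two sides tends to $1$ as $x\to\pm1$. Hence $\gamma(X)=k^{-1/2}$.
\end{example}

\begin{example}[Mapped Chebyshev nodes]
Let $0<\beta<\pi/2$, and let the numbers $\sin(\beta x_{nj})/\sin\beta$ be Chebyshev nodes, as in \cite{KTE}. Then
\[
\pi^2(1-x^2)w(x)^2=\frac{\beta^2}{\cos^2\beta}\cdot\frac{1-x^2}{\tan^2\beta-\tan^2\beta x}.
\]
The function $\tan^2\beta x$ is convex in $x^2$, so the infimum is the limit at $x=\pm1$. This gives $\gamma(X)=\sqrt{\beta\cot\beta}$. The rate falls from $1$ to $0$ as the nodes move from Chebyshev to equispaced.
\end{example}

\begin{example}[Methods that reproduce polynomials]
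Let $K\subset\RR^d$ be regular, and suppose that $\cL_np=p$ for all $p\in\PP_n$. Least squares with any positive weights is of this kind. If the method is Runge-free, then the first bound in \eqref{eq:qk} holds for all $1<r<\tau<\rho$, while $E_nq_k=0$ for $k\le n$. Summing over $k>n$ shows that the method has rate $1$. By Theorem \ref{thm:density}, every such method with $\gamma(X)<1$ diverges exponentially for some analytic function. For nodes as in Theorem \ref{thm:scattered}, no fixed oversampling factor prevents this.
\end{example}

\section{Conclusion}

We have bounded the geometric rate of every Runge-free linear method by the density of its nodes relative to the equilibrium measure. The bound is sharp in every dimension, and on an interval it is attained for every array of nodes. For equispaced nodes, scattered nodes of bounded density and Fourier coefficients, no linear method converges geometrically for all analytic functions. On the interval, equispaced samples still allow every subgeometric rate with a linear method, and a geometric rate with a nonlinear one.

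Two questions remain open. For $d\ge2$ the density of an array does not determine its best rate, since well-distributed nodes may lie on an algebraic hypersurface of degree $o(n)$, and we have no exact formula. We also do not know the best constant in place of $1/(2\pi)$ in Theorem \ref{thm:equi}.

\end{document}
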